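\documentclass[reqno]{amsart}
\usepackage{enumerate,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{result}[thm]{Result}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\cx}{{\mathbb{C}}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The maximum principle and proper maps of product domains]
{The maximum principle and the splitting of proper holomorphic maps of product domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chakrabarti and Verma proved that a proper holomorphic map between equidimensional products of
smoothly bounded domains is a product of proper maps, and is smooth up to the boundary, when the
factors of the source are pseudoconvex and satisfy Condition~R. We give a short proof of their
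theorem. The splitting is obtained directly from the maximum principle and the theorems of Montel
and Hurwitz, and holds for all bounded factors with $\mathcal{C}^2$ boundary. Smoothness up to the
boundary then follows, as in the original proof, from the classical theorem for a single factor.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Splitting of proper maps}
Consider two product domains
\[ D=D^1\times\dots\times D^k, \qquad G=G^1\times\dots\times G^l \]
in the same space $\cx^n$, whose factors $D^i\subset\cx^{\mu_i}$ and $G^j\subset\cx^{\nu_j}$ are
bounded domains of positive dimension. We write a point of $D$ as $z=(z_1,\dots,z_k)$ with
$z_i\in D^i$, and a map into $G$ as $f=(f_1,\dots,f_l)$, where $f_j$ takes values in $G^j$.
A bounded domain $\Omega$ satisfies {\em Condition R} if $\mathcal{C}^\infty(\overline{\Omega})$
is preserved by the orthogonal projection of $L^2(\Omega)$ onto its subspace of holomorphic
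functions. We prove the following.

\begin{thm}\label{thm-main}
Suppose that all the $D^i$ and $G^j$ have $\mathcal{C}^2$ boundary, and that $f:D\to G$ is proper
and holomorphic. Then:
\begin{enumerate}[(i)]
\item $k=l$.
\item There are a permutation $\sigma$ of $\{1,\dots,k\}$ and proper holomorphic maps
$f^i:D^i\to G^{\sigma(i)}$ such that $\mu_i=\nu_{\sigma(i)}$ and $f_{\sigma(i)}(z)=f^i(z_i)$ for
every $i$. Thus $f=f^1\times\dots\times f^k$ once the factors of $G$ are reordered.
\item If, in addition, all the factors have $\mathcal{C}^\infty$ boundary, and every $D^i$ is
pseudoconvex and satisfies Condition~R, then $f$ has a $\mathcal{C}^\infty$ extension
$\overline{D}\to\overline{G}$.
\end{enumerate}
\end{thm}

\noindent{\em Remark:} The theorem of Chakrabarti and Verma \cite[Theorem~1.1]{CV} consists of
these three conclusions, all under the hypotheses of (iii). They raise the question whether
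Condition~R is needed. For (i) and (ii) it is not, and neither is pseudoconvexity.

\subsection{Poincar\'{e} without Fefferman}
Parts (i) and (ii) descend from the inequivalence of the ball and the bidisc, which goes by
Poincar\'{e}'s name. For planar factors they are due to Remmert and Stein \cite{RS}; see
\cite[pp.~71--78]{N}, and \cite{J} for products of Riemann surfaces. The work of Rischel \cite{Ri}
excludes proper maps from strongly pseudoconvex domains onto products, and related nonexistence
theorems are in \cite{H,HO}. Splitting theorems for factors of higher dimension were obtained by
Ligocka \cite{L} and, for biholomorphic maps, by Tsyganov \cite{T}.

Part (iii) descends from Fefferman's extension theorem \cite{F}. Its case $k=l=1$ is the following
theorem of Bell--Catlin and Diederich--Forn{\ae}ss.

\begin{result}[\cite{BC,DF}]\label{res-bc}
Let $\Omega,\Omega'\subset\cx^d$ be bounded pseudoconvex domains with $\mathcal{C}^\infty$
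boundary, and let $\Omega$ satisfy Condition~R. Then every proper holomorphic map
$\Omega\to\Omega'$ has a $\mathcal{C}^\infty$ extension to $\overline{\Omega}$.
\end{result}

The proof in \cite{CV} has three stages. The first and longest extends $f$ continuously to
$\overline{D}$, by rebuilding on product domains the theory behind Result~\ref{res-bc}. It uses
partial Sobolev spaces, Bell operators, a Hopf lemma, Kohn's weighted estimates, the finite order
of vanishing of the Jacobian, and a division theorem. (In \cite{CV2} this stage is carried over to
sources with generic corners, still under Condition~R.) The second stage splits $f$ by applying
Ligocka's method to its boundary values. The third applies Result~\ref{res-bc} to each factor.

We keep the third stage, and like \cite{CV} we quote Result~\ref{res-bc} without proof. It plays no
part in the proof of (i) and (ii). The first two stages are replaced by one elementary statement,
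Proposition~\ref{prop-key}, which requires no boundary values. Applied to $f$, it shows that for
each $i$ some component $f_j$ depends on $z_i$ alone, so that $k\leq l$. Applied to the multivalued
inverse of $f$, it gives $l\leq k$. Hence no component of $f$ is left over, and $f$ splits.

\subsection{Remarks on the method}
The ingredients of the proof are old. From Remmert and Stein \cite{RS,N} we take the use of normal
families on slices, and the device of multiplying together one auxiliary function for each factor
of the target. Treating an inverse as a correspondence, through symmetric functions of its
branches, is also classical; see \cite{Ri} and \cite[Chapter~15]{Ru}.

The obstacle to the Remmert--Stein argument in higher dimensions is that $\partial G^j$ may contain
analytic discs. As in Ligocka's method \cite{L,CV}, we work at a part of $\partial G^j$ where there
are none, here the part farthest from the origin. In \cite{CV} the continuous extension of $f$ is
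what allows one to reach such points along a slice. Our observation is that the maximum principle
already does this, once the auxiliary function is multiplied by a high power of a linear function
of $f$. This use of high powers is familiar from Glicksberg's proof of Rad\'{o}'s theorem \cite{G}.

Section~\ref{sec-prelim} records two textbook facts and a convexity lemma.
Proposition~\ref{prop-key} is proved in Section~\ref{sec-corr}, and Theorem~\ref{thm-main} is
deduced from it in Section~\ref{sec-proof}.

\section{Branched coverings, analytic sets and exposed points}\label{sec-prelim}

\subsection{Two classical facts}
For the first of these see \cite[Chapter~15]{Ru}, and for both see \cite[Chapter~1]{Ch}.

\begin{result}\label{res-cover}
A proper holomorphic map $p:X\to U$ between domains in $\cx^n$ is open and surjective, and is a
covering of some finite degree $m$ over the complement of a proper analytic subset of $U$. Every
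fiber has $m$ points, counted with multiplicity. If $h$ is holomorphic on $X$, the coefficients of
the polynomial
\[ t\mapsto \prod_{y\in p^{-1}(z)}\bigl(t-h(y)\bigr) \]
are holomorphic functions of $z\in U$.
\end{result}

\noindent Here and below, products over a fiber are taken with multiplicity.

\begin{result}[Maximum principle]\label{res-max}
Let $Y$ be the common zero set of fewer than $n$ holomorphic functions on a domain
$X\subset\cx^n$. If $x_0\in Y$ and $H$ is holomorphic on $X$, there is a sequence
$(x_s)_{s\geq1}$ in $Y$, leaving every compact subset of $X$, such that
$\abs{H(x_s)}\geq\abs{H(x_0)}$ for all $s$.
\end{result}

\noindent Indeed, an irreducible component of $Y$ through $x_0$ is closed in $X$ and has positive
dimension, so it is not compact. On this component either $H$ is constant or $\abs{H}$ attains no
maximum.

\subsection{Exposed points}
We call a boundary point $\zeta$ of a bounded domain $\Omega$ {\em exposed} if some complex affine
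function vanishes at $\zeta$ and at no other point of $\overline{\Omega}$. The next lemma is a form
of the standard fact that a $\mathcal{C}^2$ domain is strictly convex near a point farthest from
the origin. We write $\langle\cdot,\cdot\rangle$ for the Hermitian product, linear in the first
variable, and $\abs{\,\cdot\,}$ for the Euclidean norm.

\begin{lem}\label{lem-exposed}
Let $V=V^1\times\dots\times V^l$ be a product of bounded domains with $\mathcal{C}^2$ boundary,
and let $R=\sup_{w\in V}\abs{w}$. There is an $r\in(0,R)$ such that, whenever $w\in\partial V$ and
$\abs{w}>r$, some component $w_j$ is an exposed boundary point of $V^j$.
\end{lem}

\begin{proof}
Otherwise there is a sequence of points of $\partial V$, none with an exposed component, converging
to a point of norm $R$. After passing to a subsequence, there is a fixed $j$ such that their $j$-th
components $\zeta_s$ lie in $\partial V^j$. Since $\abs{w}^2=\abs{w_1}^2+\dots+\abs{w_l}^2$, the
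point $\zeta=\lim\zeta_s$ has maximal norm in $\overline{V^j}$. We can therefore choose a
$\mathcal{C}^2$ defining function $\rho$ of $V^j$ whose real gradient satisfies
$\nabla\rho(\zeta)=\zeta$. Its real Hessian $\rho''$ then satisfies
\begin{equation}\label{eq-hess}
\rho''_\zeta(v,v)\geq\abs{v}^2\qquad\text{whenever }\Re\langle v,\zeta\rangle=0.
\end{equation}
To see this, take a $\mathcal{C}^2$ curve $\gamma$ in $\partial V^j$ with $\gamma(0)=\zeta$ and
$\gamma'(0)=v$. The function $\frac12\abs{\gamma}^2=\frac12\abs{\gamma}^2-\rho\circ\gamma$ has a
maximum at $0$, where its second derivative is $\abs{v}^2-\rho''_\zeta(v,v)$.

Since $\zeta_s$ is not exposed, there is a point $\xi_s\in\overline{V^j}\setminus\{\zeta_s\}$ with
\begin{equation}\label{eq-tangent}
\langle\xi_s-\zeta_s,\nabla\rho(\zeta_s)\rangle=0.
\end{equation}
We may assume that $\xi_s\to\xi$ and that the unit vectors
$v_s=(\xi_s-\zeta_s)/\abs{\xi_s-\zeta_s}$ converge to some $v$. By \eqref{eq-tangent},
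$\langle v,\zeta\rangle=0$ and $\langle\xi-\zeta,\zeta\rangle=0$. As $\abs{\xi}\leq\abs{\zeta}$,
the second equation forces $\xi=\zeta$. Taylor's formula at $\zeta_s$ has no linear term, again by
\eqref{eq-tangent}, and so
\[ 0\geq\rho(\xi_s)=\tfrac12\abs{\xi_s-\zeta_s}^2\,\rho''_{\eta_s}(v_s,v_s) \]
for some $\eta_s$ on the segment from $\zeta_s$ to $\xi_s$. Since $\eta_s\to\zeta$, we get
$\rho''_\zeta(v,v)\leq0$, contrary to \eqref{eq-hess}.
\end{proof}

\section{Correspondences between product domains}\label{sec-corr}

\noindent To treat $f$ and its inverse together, we consider multivalued maps of the form
$q\circ p^{-1}$. On a first reading one may take $p$ to be the identity, so that every product over
a fiber has a single factor.

\begin{prop}\label{prop-key}
Let $X$, $U=U^1\times\dots\times U^k$ and $V=V^1\times\dots\times V^l$ be bounded domains in
$\cx^n$, where all factors have positive dimension and each $V^j$ has $\mathcal{C}^2$ boundary. Let
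$p:X\to U$ and $q=(q_1,\dots,q_l):X\to V$ be proper holomorphic maps, and define finite sets
\[ S_j(z)=q_j\bigl(p^{-1}(z)\bigr)\subset V^j,\qquad z\in U. \]
Then there is an injective map $\sigma:\{1,\dots,k\}\to\{1,\dots,l\}$ such that, for each $i$, the
set $S_{\sigma(i)}(z)$ depends only on $z_i$. In particular, $k\leq l$.
\end{prop}

\begin{proof}
We may assume that $k\geq2$. It suffices to find, for each $i$, an index $j=\sigma(i)$ such that
$S_j(z)$ depends only on $z_i$. For if the same $j$ served two different values of $i$, then $S_j$
would be constant, and $V^j=q_j(X)$ would be finite.

Fix $i$. Write $U=A\times B$, where $A=U^i$ and $B$ is the product of the other factors, and write
$p=(\alpha,\beta)$ accordingly. Suppose, for a contradiction, that there is no $j$ for which
$S_j(a,b)$ depends only on $a$.

\medskip

\noindent{\em Step 1: an auxiliary function.}
For each $j$ there are $a\in A$ and $b,c_j\in B$ with $S_j(a,b)\not\subset S_j(a,c_j)$. That is,
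there is a point $x^*\in X$ with $q_j(x^*)\notin S_j(\alpha(x^*),c_j)$. Choose a complex linear
functional $L_j$ whose value at $q_j(x^*)$ differs from all its values on this finite set, and put
\[ g_j(x)=\prod_{y\in p^{-1}(\alpha(x),\,c_j)}\bigl(L_j(q_j(x))-L_j(q_j(y))\bigr),\qquad x\in X. \]
This function is bounded, it is holomorphic by Result~\ref{res-cover}, and $g_j(x^*)\neq0$. Since
$X$ is connected, $g=g_1\cdots g_l$ does not vanish identically. Let $M=\sup_X\abs{g}$.

\medskip

\noindent{\em Step 2: reaching an exposed point along a slice.}
Take $r<R$ as in Lemma~\ref{lem-exposed}. As $q$ is surjective, the open set $\{\abs{q}>r\}$ is not
empty, so it contains a point $x_0$ with $g(x_0)\neq0$. Choose a positive integer $N$ so large that
\[ \kappa:=\abs{g(x_0)}\,\abs{q(x_0)}^N>Mr^N. \]
Let $b_0=\beta(x_0)$ and $e=q(x_0)/\abs{q(x_0)}$. The slice $Y=\{\beta=b_0\}$ is defined by
$n-\dim A<n$ equations. Applying Result~\ref{res-max} to $H=g\cdot\langle q,e\rangle^N$, we obtain
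points $x_s\in Y$, leaving every compact subset of $X$, such that
\begin{equation}\label{eq-lower}
\abs{g(x_s)}\,\abs{q(x_s)}^N\geq\abs{H(x_s)}\geq\abs{H(x_0)}=\kappa.
\end{equation}
Pass to a subsequence along which $q(x_s)$ converges to a point $w$. Then $w\in\partial V$ because
$q$ is proper, and $\abs{w}^N\geq\kappa/M>r^N$ by \eqref{eq-lower}. By Lemma~\ref{lem-exposed},
there are an index $j$ with $w_j\in\partial V^j$ and a complex affine function $\lambda$ whose only
zero in $\overline{V^j}$ is $w_j$.

\medskip

\noindent{\em Step 3: moving to a parallel slice.}
The function
\[ \Phi(a,b)=\prod_{y\in p^{-1}(a,b)}\lambda(q_j(y)) \]
is bounded, holomorphic and zero-free on $A\times B$. Put $a_s=\alpha(x_s)$. One factor of
$\Phi(a_s,b_0)$ is $\lambda(q_j(x_s))$, so $\Phi(a_s,b_0)\to0$. By Montel's theorem we may assume
that the functions $\Phi(a_s,\cdot)$ converge locally uniformly on the domain $B$. They have no
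zeros and their limit vanishes at $b_0$, so by Hurwitz's theorem the limit is identically zero. In
particular $\Phi(a_s,c_j)\to0$.

Let $y_s\in p^{-1}(a_s,c_j)$ give a factor of least modulus in $\Phi(a_s,c_j)$. The number of
factors is fixed, so $\lambda(q_j(y_s))\to0$. Since $w_j$ is the only zero of $\lambda$ in the
compact set $\overline{V^j}$, it follows that $q_j(y_s)\to w_j$. Hence the factor
\[ L_j(q_j(x_s))-L_j(q_j(y_s)) \]
of $g(x_s)$ tends to $L_j(w_j)-L_j(w_j)=0$. The remaining factors are bounded, so $g(x_s)\to0$.
This contradicts \eqref{eq-lower}, which gives $\abs{g(x_s)}\geq\kappa/R^N>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

\subsection{The splitting}
We apply Proposition~\ref{prop-key} twice, both times with $X=D$. With $(p,q)=(\id,f)$ we have
$S_j(z)=\{f_j(z)\}$. We obtain an injection $\sigma:\{1,\dots,k\}\to\{1,\dots,l\}$ and holomorphic
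maps $f^i:D^i\to G^{\sigma(i)}$ such that
\[ f_{\sigma(i)}(z)=f^i(z_i),\qquad 1\leq i\leq k. \]
With $(p,q)=(f,\id)$, so that $U=G$ and $V=D$, we obtain $l\leq k$. Therefore $k=l$ and $\sigma$ is
a permutation. Reorder the factors of $G$ so that $\sigma$ is the identity; then
$f=f^1\times\dots\times f^k$.

If $K_i\subset G^i$ are nonempty compact sets, then
\[ (f^1)^{-1}(K_1)\times\dots\times(f^k)^{-1}(K_k)=f^{-1}(K_1\times\dots\times K_k) \]
is nonempty and compact, and hence so is each of its factors. Thus every $f^i$ is proper. Taking
the $K_i$ to be points shows that $f^i$ has finite fibers, whence $\mu_i\leq\nu_i$. Both sides sum
to $n$, so $\mu_i=\nu_i$ for all $i$. This proves (i) and (ii).

\subsection{Extension to the boundary}
Assume the hypotheses of (iii). We recall the standard reason why $G^i$ is pseudoconvex. Let $\psi$
be a continuous plurisubharmonic exhaustion of $D^i$, and set
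\[ \widetilde\psi(w)=\max\{\psi(z): f^i(z)=w\},\qquad w\in G^i. \]
This function is continuous because $f^i$ is open and proper. By Result~\ref{res-cover} it is
plurisubharmonic off a proper analytic subset, and therefore on all of $G^i$. It is an exhaustion,
since $\{\widetilde\psi\leq c\}\subset f^i(\{\psi\leq c\})$ for every $c$.

Result~\ref{res-bc} now gives a $\mathcal{C}^\infty$ extension
$\overline{D^i}\to\overline{G^i}$ of each $f^i$. The product of these extensions is a
$\mathcal{C}^\infty$ map $\overline{D}\to\overline{G}$ extending $f$, which proves (iii). \qed

\end{document}
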